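\documentclass[envcountsect,runningheads,a4paper]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{proof}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\hd}[1]{{\circledcirc}(#1)}
\newcommand{\To}[1]{\overset{#1}{\Rightarrow}}
\newcommand{\HL}{\mathrm{HL}}

\begin{document}
\title{A Short Proof of the Intersection Theorem for Hypergraph Lambek Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Intersection Theorem for Hypergraph Lambek Grammars}
\institute{}
\maketitle

\begin{abstract}
Hypergraph Lambek grammars are known to be stronger than hyperedge replacement grammars: Pshenitsyn proved that they generate all finite intersections of isolated-node bounded hyperedge replacement languages. His proof rests on a Greibach-type normal form, on cut elimination, and on a series of rule permutations. We give a short self-contained proof that needs none of these. The given grammars are run independently on one set of nodes, which is created in advance, and this process is encoded by types. Correctness comes down to two invariants, and only the two left rules of the calculus ever occur. The proof also works under a weaker hypothesis: only the intersection itself has to be isolated-node bounded.
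\end{abstract}

\section{Introduction}
The Lambek calculus \cite{Lambek} describes languages by logical means. A grammar assigns types to letters, and it accepts a word if a sequent made of these types is derivable. By a theorem of Pentus \cite{Pentus}, every language obtained in this way is context-free.

For graphs, the role of context-free grammars is played by hyperedge replacement grammars (HRGs), surveyed in \cite{Drewes,Habel}. Their logical counterpart, the hypergraph Lambek calculus $\HL$ together with its grammars (HLGs), is due to Pshenitsyn \cite{HLC}; see also \cite{HLG}. He found that the analogue of the theorem of Pentus fails. His main result on generative power \cite[Section 8.5]{HLC} is that every finite intersection of isolated-node bounded HRG languages is generated by an HLG.

The proof in \cite{HLC} has several tiers. Each HRG is put into the weak Greibach normal form, which is the subject of a separate paper \cite{WGNF}, and is then converted into an HLG. These HLGs are superimposed. Auxiliary unary edges, called balloons, let the last of them delete the nodes on behalf of the others. To show that nothing extra is generated, one proves cut elimination, deduces invertibility of a rule and a normal form for derivations, and finally permutes rule applications until a derivation falls apart into one piece for each grammar.

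Two later lines of work are related to ours. In \cite{DPO,Power}, Pshenitsyn adapted a method of Kanazawa \cite{Kanazawa} to show that HLGs simulate double-pushout grammars with derivations of linear length; Moot \cite{Moot} carries this technique over to other type-logical grammars. In \cite{MILL}, Pshenitsyn proved closure under intersection for grammars based on first-order multiplicative intuitionistic linear logic. Neither result gives the intersection theorem as it stands. The first calls for a linearly bounded rewriting system for the intersection, and the second concerns a different formalism, whose hypergraph grammars assign formulas to nodes as well as to edges.

Our goal is a proof that starts from the definitions and is short. Its idea is to \emph{create all the nodes first}, each with one balloon for each grammar. The grammars then work independently, and a grammar that needs a new node takes one that still carries its balloon. We combine this rewriting system with two lemmas, both proved in full below. Lemma \ref{lem_short} is a version of the usual elimination of empty and chain productions, and it takes the place of the Greibach normal form. Lemma \ref{lem_encode} is essentially the simulation from \cite{DPO,Power}, with the same encoding of rules; we verify it by a direct induction that needs neither cut nor invertibility. Parallel copies of edges and balloons are taken from \cite{HLC}. What we add is the symmetric use of balloons and the observation that, with it, these elementary tools suffice.

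\section{Preliminaries: hyperedge replacement grammars}
We keep the conventions of \cite{HLC}.

\subsection{Hypergraphs}
Every label $a$ comes with a number $type(a)\in\mathbb{N}$, which may be $0$.

\begin{definition}
A \emph{hypergraph} (or just \emph{graph}) $G$ consists of finite sets $V_G$ of nodes and $E_G$ of edges, a string $ext_G$ of distinct \emph{external} nodes, and, for each edge $e$, a label $lab_G(e)$ and a string $att_G(e)$ of $type(lab_G(e))$ distinct \emph{attachment} nodes. We put $type(G)=|ext_G|$ and $type(e)=|att_G(e)|$.
\end{definition}

Graphs are taken up to isomorphism, and $\mathcal{H}(\Sigma)$ is the set of graphs with labels in $\Sigma$. A node is \emph{internal} if it is not external, and \emph{isolated} if no edge is attached to it. We write $\|G\|$ for the total number of edges and internal nodes of $G$. The \emph{handle} $\hd{a}$ consists of one $a$-labeled edge $e$ and its attachment nodes, with $ext=att(e)$. Changing the label of an edge $e$ to $a$ gives $G[e:=a]$.

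\subsection{Operations on Graphs}
\subsubsection{Union.}
If $type(K)=0$, then $G+K$ is the disjoint union of $G$ and $K$, with the external nodes of $G$. Adding $m$ copies of $K$ gives $G+mK$. For a label $T$ of type $0$ we shorten $G+\hd{T}$ to $G+T$.

\subsubsection{Replacement.}
Let $e\in E_G$ and $type(e)=type(K)$. To form $G[K/e]$, delete $e$, add a disjoint copy of $K$, and identify $ext_K$ with $att_G(e)$ position by position. Replacements of different edges commute, replacement is associative, that is, $G[K[F/d]/e]=G[K/e][F/d]$, and replacing an edge by the handle of its label changes nothing \cite{Drewes}. Counting edges and internal nodes gives
\begin{equation}\label{eq_size}
\|G[K/e]\|=\|G\|+\|K\|-1.
\end{equation}
A \emph{substitution} $h$ sends each label $a$ to a graph $h(a)$ of the same type. The graph $h(G)$ results from replacing every edge $e$ of $G$ by $h(lab_G(e))$.

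\subsubsection{Rewriting.}
A \emph{rewriting rule} is a pair $(Q,R)$ of graphs of equal type. It allows the step $C[Q/e]\Rightarrow C[R/e]$ for every graph $C$ and every edge $e\in E_C$ of that type. We write $\To{\ell}$ for $\ell$ steps and $\To{\ast}$ for any number of steps. By associativity, rewriting can be done inside any context:
\begin{equation}\label{eq_context}
K\To{\ast}K'\quad\text{implies}\quad G[K/e]\To{\ast}G[K'/e].
\end{equation}

\subsection{Hyperedge Replacement Grammars}
\begin{definition}
An \emph{HRG} $HGr=\langle N,\Sigma,P,S\rangle$ has disjoint finite alphabets $N$ of nonterminals and $\Sigma$ of terminals, a start symbol $S\in N$, and a finite set $P$ of productions $X\to R$, where $X\in N$, $R\in\mathcal{H}(N\cup\Sigma)$ and $type(R)=type(X)$. Such a production acts as the rewriting rule $(\hd{X},R)$. The language of the grammar is $L(HGr)=\{H\in\mathcal{H}(\Sigma)\mid \hd{S}\To{\ast}H\}$.
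\end{definition}

\section{Hypergraph Lambek Calculus and Its Grammars}
\subsection{Types and sequents}
Let $Pr$ be a set of \emph{primitive types} that contains infinitely many labels $p$ with $type(p)=n$ for each $n$.

\begin{definition}
The set $Tp(\HL)$ of \emph{types} is generated from $Pr$ by two constructions.
\begin{enumerate}
\item For a graph $M$ labeled by types, $\times(M)$ is a type with $type(\times(M))=type(M)$.
\item Let $N$ be a type, and let $D$ be a graph with $type(D)=type(N)$ in which one edge $d_0$ carries the special label $\$$ and all other edges carry types. Then $\div(N/D)$ is a type with $type(\div(N/D))=type(d_0)$. The edge $d_0$ may have any number of attachment nodes, including none.
\end{enumerate}
A \emph{sequent} $G\to A$ consists of a graph $G$ labeled by types and a type $A$, its \emph{succedent}, with $type(G)=type(A)$.
\end{definition}

\subsection{Axiom and rules}
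The axioms of $\HL$ are the sequents $\hd{p}\to p$ for $p\in Pr$. The two left rules are
$$
\infer[(\times\to)]{G[e:=\times(M)]\to A}{G[M/e]\to A}
$$
$$
\infer[(\div\to)]{K[D/e][d_0:=\div(N/D)][K_1/d_1,\dots,K_m/d_m]\to A}
{K\to A & K_1\to lab_D(d_1) & \dots & K_m\to lab_D(d_m)}
$$
where, in the second one, $lab_K(e)=N$ and $E_D=\{d_0,\dots,d_m\}$. The two right rules are
$$
\infer[(\to\times)]{M[K_1/e_1,\dots,K_m/e_m]\to\times(M)}{K_1\to lab_M(e_1) & \dots & K_m\to lab_M(e_m)}
\qquad
\infer[(\to\div)]{G\to\div(N/D)}{D[G/d_0]\to N}
$$
where $E_M=\{e_1,\dots,e_m\}$. (For $(\times\to)$ and $(\to\div)$ we use the replacement form given in \cite[Section 4.4]{HLC}.) We write $\HL\vdash G\to A$ if the sequent is derivable. All we need to know about the right rules is that their conclusions never have a primitive succedent.

\subsection{Hypergraph Lambek Grammars}
\begin{definition}
An \emph{HLG} $HGr=\langle\Sigma,S,\triangleright\rangle$ has a finite alphabet $\Sigma$, a type $S$, and a finite relation ${\triangleright}\subseteq\Sigma\times Tp(\HL)$ such that $type(a)=type(T)$ whenever $a\triangleright T$. A graph $H\in\mathcal{H}(\Sigma)$ is in $L(HGr)$ if each edge $e$ of $H$ can be relabeled by some $T_e$ with $lab_H(e)\triangleright T_e$ so that the resulting graph $G$ satisfies $\HL\vdash G\to S$.
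\end{definition}

\section{Power of Hypergraph Lambek Grammars}
\subsection{Short Derivations in HRGs}
\begin{lemma}\label{lem_short}
For every HRG there is an HRG with the same language in which each graph $H$ of this language has a derivation of at most $\|H\|+1$ steps.
\end{lemma}
\begin{proof}
Close the set of productions under the following operation: given productions $Y\to F$ and $X\to R$ with $\|R\|\le 1$, and an $X$-labeled edge $e$ of $F$, add $Y\to F[R/e]$. The language stays the same. By \eqref{eq_size} we have $\|F[R/e]\|\le\|F\|$, so only finitely many productions arise.

Take a shortest derivation of $H$ in the new grammar. Suppose that a step other than the first replaces an edge $e$ by a graph $R$ with $\|R\|\le1$. The edge $e$ was introduced at an earlier step, by some production $Y\to F$. Using $Y\to F[R/e]$ there and omitting the later step gives a shorter derivation of $H$, a contradiction. Hence, by \eqref{eq_size}, every step except possibly the first increases $\|\cdot\|$.
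\qed
\end{proof}

\subsection{Conversion of Rewriting Rules into HLGs}
Following \cite{DPO}, we turn each rewriting rule into a type that labels an edge without attachment nodes. Every edge of the input graph supplies a bounded number of such edges.

\begin{lemma}\label{lem_encode}
Fix a finite set of rewriting rules over $Pr$, a substitution $h:\Sigma\to\mathcal{H}(Pr)$ on a finite alphabet, $s\in Pr$ and $c\in\mathbb{N}$. There is an HLG $HGr$ such that for all $H\in\mathcal{H}(\Sigma)$:
\begin{enumerate}[label=(\alph*)]
\item\label{enc_a} if $\hd{s}\To{\ell}h(H)$ with $\ell\le c\,|E_H|$, then $H\in L(HGr)$;
\item\label{enc_b} if $H\in L(HGr)$, then $\hd{s}\To{\ast}h(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a rule $r=(Q,R)$ put $T_r=\div(\times(Q)/(R+\$))$, where the $\$$-edge has no attachment nodes; thus $type(T_r)=0$. Let $HGr=\langle\Sigma,s,\triangleright\rangle$, where
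$$
a\ \triangleright\ {\times}(h(a)+T_{r_1}+\dots+T_{r_j})
$$
for all $a\in\Sigma$, all $0\le j\le c$ and all rules $r_1,\dots,r_j$, repetitions allowed.

\textbf{Proof of \ref{enc_a}.}
A step by $r=(Q,R)$ is imitated as follows, where $p_1,\dots,p_m$ are the labels of the edges of $R$:
$$
\infer[(\div\to)]{C[R/e]+T_r\to s}{
\infer[(\times\to)]{C[e:=\times(Q)]\to s}{C[Q/e]\to s}
& \hd{p_1}\to p_1 & \dots & \hd{p_m}\to p_m}
$$
Start from the axiom $\hd{s}\to s$ and imitate all $\ell$ steps, including the $T_r$-edges collected so far in $C$. This derives $h(H)+T_{r_1}+\dots+T_{r_\ell}\to s$. Share the $\ell$ extra edges among the edges of $H$, at most $c$ to each. For each $e\in E_H$, apply $(\times\to)$ to its copy of $h(lab_H(e))$ together with its share. The resulting sequent shows that $H\in L(HGr)$.

\textbf{Proof of \ref{enc_b}.}
Call a graph \emph{plain} if each of its labels is a primitive type, a type $T_r$, or a product $\times(M)$ with $M$ labeled by primitive types and types $T_r$. For a plain graph $G$, form $G^\flat$ by replacing each $\times(M)$-edge by $M$ and then erasing all $T_r$-edges. Every relabeling $G$ of $H$ allowed by $\triangleright$ is plain and has $G^\flat=h(H)$. So it suffices to prove that, for plain $G$ and $p\in Pr$,
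\begin{equation}\label{eq_flat}
\HL\vdash G\to p\quad\text{implies}\quad\hd{p}\To{\ast}G^\flat.
\end{equation}
We use induction on the derivation. For an axiom, $G^\flat=\hd{p}$. Otherwise the last rule is a left rule, because $p$ is primitive.

If it is $(\times\to)$, then the premise is $G'\to p$ with $G'$ plain and $(G')^\flat=G^\flat$, so the induction hypothesis gives the claim.

If it is $(\div\to)$, then it introduces $T_r$ for some $r=(Q,R)$, since $G$ has no other divisions as labels. Let $d_1,\dots,d_m$ be the edges of $R$, and let $p_1,\dots,p_m$ be their labels. The premises are $K\to p$, where an edge $e$ of $K$ is labeled by $\times(Q)$, and $K_j\to p_j$ for $1\le j\le m$. We have
$$
G=K[R/e][K_1/d_1,\dots,K_m/d_m]+T_r,
$$
so $K$ and all $K_j$ are plain. Let $C$ be the result of applying $\flat$ to all edges of $K$ except $e$. Then
$$
\hd{p}\To{\ast}K^\flat=C[Q/e]\Rightarrow C[R/e]\To{\ast}C[R/e][K_1^\flat/d_1,\dots,K_m^\flat/d_m]=G^\flat.
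$$
The first arrow is the induction hypothesis for $K\to p$, and the second is the rule $r$. The third follows from the induction hypothesis for the sequents $K_j\to p_j$ and from \eqref{eq_context}.
\qed
\end{proof}

\subsection{Finite Intersections of HRG Languages}
\begin{definition}
A graph language is \emph{isolated-node bounded} if, for some integer $\mu>0$, each of its graphs $H$ has fewer than $\mu\,|E_H|$ isolated nodes.
\end{definition}

\begin{theorem}\label{th_main}
Let $HGr_1,\dots,HGr_k$ be HRGs, $k\ge1$, and let $\mathcal{L}=L(HGr_1)\cap\dots\cap L(HGr_k)$. If $\mathcal{L}$ is isolated-node bounded, then it is generated by an HLG. In particular, this is so if the languages $L(HGr_i)$ are isolated-node bounded.
\end{theorem}
The last sentence is the theorem of \cite{HLC}.

\begin{proof}
We may assume that the grammars $HGr_i=\langle N_i,\Sigma,P_i,S_i\rangle$ have a common terminal alphabet, have disjoint sets of nonterminals, and are as in Lemma \ref{lem_short}. We may also assume that all $S_i$ have the same type. Otherwise $\mathcal{L}$ is empty, and it is generated by an HLG with empty $\triangleright$ and a primitive distinguished type, since axioms and conclusions of left rules always contain an edge.

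Take a new label $s$ with $type(s)=type(S_i)$, new labels $b_1,\dots,b_k$ of type $1$, and new copies $a_1,\dots,a_k$ of each $a\in\Sigma$. Regard these labels and all nonterminals as primitive types. Edges labeled by $b_1,\dots,b_k$ are called \emph{balloons}. For $F\in\mathcal{H}(N_i\cup\Sigma)$, let $F^{(i)}$ be $F$ with every terminal $a$ renamed to $a_i$. The \emph{$i$-th layer} of a graph keeps all its nodes and its string of external nodes, but only the edges with labels in $N_i\cup\{b_i\}\cup\{a_i\mid a\in\Sigma\}$.

Let $h(a)$ consist of $k$ parallel edges labeled by $a_1,\dots,a_k$, that is, of the handles $\hd{a_i}$ with corresponding external nodes identified. The $i$-th layer of $h(H)$ is then $H^{(i)}$. In the same way, let $Z$ consist of $k$ parallel edges labeled by $S_1,\dots,S_k$. Let $B$ consist of a single internal node with $k$ balloons $b_1,\dots,b_k$, and let $B_i$ be its $i$-th layer. We use the following rewriting rules.
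\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} $(\hd{s},\ \hd{s}+B)$.
\item\label{R2} $(\hd{s},\ Z)$.
\item\label{R3} For each $i$ and each production $X\to R$ in $P_i$, a rule whose two sides have the node set $V_R$, with all nodes external in one fixed order. The left side has an $X$-edge attached to $ext_R$ and one $b_i$-edge on each internal node of $R$. The right side has the edges of $R^{(i)}$.
\end{enumerate}
Thus a rule \ref{R3} finds a copy of its left side and exchanges the edges of that copy for those of $R^{(i)}$. It changes neither the nodes nor the other layers.

Let $\mu$ be the constant for $\mathcal{L}$, and let $t$ bound the types of the symbols in $\Sigma$. A graph $H\in\mathcal{L}$ has fewer than $(\mu+t)|E_H|$ nodes, so $\|H\|+1\le(\mu+t+1)|E_H|$. Let $HGr$ be the grammar given by Lemma \ref{lem_encode} for these rules, $h$, $s$, and $c=(k+1)(\mu+t+1)$.

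\textbf{Proof of $L(HGr)\supseteq\mathcal{L}$.}
Let $H\in\mathcal{L}$ have $n$ internal nodes. Apply \ref{R1} $n$ times and then \ref{R2}. This gives $Z+nB$, whose nodes we identify with those of $H$, matching the external nodes in order.

For each $i$ take a derivation of $H$ in $HGr_i$ with at most $\|H\|+1$ steps. A step never deletes or merges existing nodes. So all nodes in this derivation can be viewed as nodes of $H$, and each internal node of $H$ is introduced by exactly one step. Perform the same steps, on the same nodes, in the $i$-th layer by means of \ref{R3}. A step needs the $b_i$-edges on the nodes that it introduces, and these are present because no other step removes them. At the end all $b_i$-edges are gone and the layer is $H^{(i)}$. Having done this for every $i$, we have reached $h(H)$ in at most
$$
n+1+k(\|H\|+1)\le(k+1)(\|H\|+1)\le c\,|E_H|
$$
steps. By Lemma \ref{lem_encode}\ref{enc_a}, $H\in L(HGr)$.

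\textbf{Proof of $L(HGr)\subseteq\mathcal{L}$.}
Let $H\in L(HGr)$. By Lemma \ref{lem_encode}\ref{enc_b}, $\hd{s}\To{\ast}h(H)$. The rules \ref{R3} need a nonterminal edge, the other two rules need an $s$-edge, and $h(H)$ has no $s$-edge. Hence this sequence first reaches some $Z+nB$ by \ref{R1} and \ref{R2}, and afterwards uses only \ref{R3}. Fix $i$. We claim that from $Z+nB$ onwards the $i$-th layer always has the form
\begin{equation}\label{eq_layer}
F^{(i)}+mB_i,\qquad\text{where } m\ge0 \text{ and }\hd{S_i}\To{\ast}F\text{ in }HGr_i.
\end{equation}
At first this holds with $F=\hd{S_i}$ and $m=n$. Rules coming from other grammars leave the layer as it is. The rule coming from a production $X\to R$ of $P_i$ removes an $X$-edge $e$, which must lie in $F$. It matches the internal nodes of $R$ with distinct nodes that carry $b_i$-edges, and it removes those edges. These nodes belong to copies of $B_i$, so they are internal and lie outside $F$. The new layer is therefore $F[R/e]^{(i)}+m'B_i$ for some $m'\ge 0$, which proves the claim.

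The last layer is $H^{(i)}$, and it has no balloons. So $m=0$ and $F=H$ in \eqref{eq_layer}, whence $H\in L(HGr_i)$. This holds for every $i$.
\qed
\end{proof}

\begin{example}
Write $p(u,v)$ for a $p$-edge attached to $uv$. The string production $X\to xXy$ corresponds to a path with nodes $v_0,\dots,v_3$, of which $v_0$ and $v_3$ are external. If it belongs to $P_i$, then its rule \ref{R3} is
$$
X(v_0,v_3),\ b_i(v_1),\ b_i(v_2)\quad\Rightarrow\quad x_i(v_0,v_1),\ X(v_1,v_2),\ y_i(v_2,v_3).
$$
\end{example}

\begin{remark}
The case $k=1$ says that every isolated-node bounded HRG language is generated by an HLG. In \cite{HLC} this is a separate theorem on which the intersection theorem depends. The hypothesis of Theorem \ref{th_main} is close to necessary: by \cite[Section 8.1]{HLC}, every HLG language becomes isolated-node bounded once at most one edgeless graph is removed from it.
\end{remark}

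\subsection{2-Graphs and Bipartite Graphs}
The two other examples of \cite{HLC} follow from Lemma \ref{lem_encode} alone. Let $type(a)=2$, and let $\mathcal{L}_1$ consist of the nonempty graphs over $\{a\}$ that have neither external nor isolated nodes. Let $\mathcal{L}_2\subseteq\mathcal{L}_1$ consist of those in which no node is both the source of an edge and the target of an edge; these are the bipartite graphs in the sense of \cite{HLC}.

\begin{corollary}
Both $\mathcal{L}_1$ and $\mathcal{L}_2$ are generated by HLGs.
\end{corollary}
\begin{proof}
Regard $a$ as primitive, and take $h(a)=\hd{a}$ and $type(s)=0$. For each $U\subseteq\{u,v\}$ take two rules in which both sides have $U$ as the set of external nodes, in the same order. The left side consists of $U$ and an $s$-edge. The right side consists of $u$, $v$ and $a(u,v)$, with an $s$-edge in one rule and without it in the other. Each step adds one $a$-edge, whose ends may be old or new. So the graphs over $\{a\}$ reachable from $\hd{s}$ are exactly the graphs $H\in\mathcal{L}_1$, and each of them takes $|E_H|$ steps. Apply Lemma \ref{lem_encode} with $c=1$.

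For $\mathcal{L}_2$, attach a unary $p$-edge to $u$ and a unary $q$-edge to $v$ wherever these nodes occur in the rules, and add two rules that erase such a mark and keep its node. A node gets one mark when it is created, and it can serve as a source only while marked by $p$ and as a target only while marked by $q$. Hence every reachable graph over $\{a\}$ is in $\mathcal{L}_2$. Conversely, $H\in\mathcal{L}_2$ is reached by adding its edges and then erasing the marks, in $|E_H|+|V_H|\le3|E_H|$ steps. Apply Lemma \ref{lem_encode} with $c=3$.
\qed
\end{proof}

\section{Conclusion}
The intersection theorem does not depend on the structural theory of $\HL$. Compared with the original proof, there are three savings.
\begin{enumerate}
\item Productions need not be matched one-to-one with terminal edges. It is enough to count them, so Lemma \ref{lem_short} replaces the weak Greibach normal form and the conversion built on it.
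\item The invariant \eqref{eq_flat} holds for a derivation in whatever order its rules are applied. It replaces cut elimination, invertibility and the normal form for derivations.
\item Since the nodes are created in advance, all $k$ grammars are treated alike and never interact. The invariant \eqref{eq_layer} replaces the permutations of rule applications that were needed to separate them.
\end{enumerate}
The price is a large dictionary, with one type for each terminal and each multiset of at most $c$ rules. Also, our grammar uses products even for $k=1$, where the construction of \cite{HLC} needs only divisions. We have not tried to determine how small an HLG for the intersection can be.

\end{document}
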